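\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\G}{\mathbf{\Gamma}}
\newcommand{\ish}{I^\sharp}
\newcommand{\wK}{\widetilde{K}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{A short proof of the existence of $2$-torsion in framed instanton homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Ye proved that framed instanton homology has $2$-torsion for the $1$-, $1/2$- and $1/4$-surgeries on a nontrivial knot in $S^3$, and for all nonzero integral surgeries on a non-fibered knot. We give a short proof of both theorems by counting ranks in exact triangles. It needs no surgery formula, no dimension formula for Dehn surgeries, and no concordance invariant. One further count recovers their later theorem that a nonzero surgery without $2$-torsion is an instanton L-space.
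\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of results}
This paper concerns the $2$-torsion in Kronheimer and Mrowka's framed instanton homology $\ish(Y;\Z)$ when $Y$ is a Dehn surgery on a knot. Our purpose is to give a simpler proof of the following two theorems, which are the main results of Li and Ye's paper \cite{LY24}.

\begin{thm}[{\cite[Theorem 1.1]{LY24}}]\label{thm:small}
For every nontrivial knot $K\subset S^3$ and every $r\in\{1,1/2,1/4\}$, the group $\ish(S^3_r(K);\Z)$ contains $2$-torsion.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{LY24}}]\label{thm:fibered}
A knot $K\subset S^3$ is fibered whenever $\ish(S^3_n(K);\Z)$ is free of $2$-torsion for some integer $n\neq0$.
\end{thm}

We derive them from one estimate. As in \cite{LY24}, put
\[
t_2(Y)=\tfrac12\big(\dim\ish(Y;\F)-\dim\ish(Y;\C)\big).
\]
By the universal coefficient theorem, this integer counts the summands $\Z/2^j$, $j\geq1$, of $\ish(Y;\Z)$. For a nontrivial knot $K$ of genus $g$, let $D=\dim KHI(S^3,K,g)$ be the dimension of the top Alexander summand of its instanton knot homology. Kronheimer and Mrowka showed that $D\ge1$, with equality only if $K$ is fibered \cite[Proposition 7.16]{KM10a}, \cite[Proposition 4.1]{KM10b}. For an integer $n\ne0$, set
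\[
d_n=\begin{cases}D&\text{if }|n|\le 2g-1,\\ D-1&\text{if }|n|\ge 2g.\end{cases}
\]

\begin{thm}\label{thm:bound}
For every nontrivial knot $K\subset S^3$ and every integer $n\neq0$,
\[
t_2(S^3_n(K))\ge d_n\qquad\text{and}\qquad t_2(S^3_{n\pm1/2}(K))\ge 2d_n-1.
\]
\end{thm}

The original proof of Theorems \ref{thm:small} and \ref{thm:fibered} treats the slope $1$ with the integral surgery formula of \cite{LY22} and the spectral sequences of \cite{LY21}. It reaches the other slopes by a case analysis, based on Baldwin and Sivek's dimension formula \cite{BS21} and on the relations among the concordance invariants $\nu^\sharp$, $\tau^\sharp$ and $\tau_I$. The proof below uses none of these, and it treats all nonzero integral slopes together. It also does not use the dimension formulas over $\F$ found later in \cite{GM25,LY25b,Ye25}.

In a sequel, Li and Ye established the following statement, which they had conjectured in \cite{LY24}. Their argument builds on \cite{LY24} and adds a study of $\tau_I$ and of differentials for the dual knot of the $0$-surgery. We recover it in \S\ref{sec:L}, which is not needed for the theorems above.

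\begin{thm}[{cf.\ \cite[Theorem 1.4]{LY25a}}]\label{thm:L}
Let $K\subset S^3$ be a nontrivial knot of genus $g$, and let $r=p/q\neq0$ be in lowest terms. If $t_2(S^3_r(K))=0$, then $|r|>2g-1$ and $\dim\ish(S^3_r(K);\C)=|p|$.
\end{thm}

\subsection{Strategy of the proof}
Write $\wK_n\subset S^3_n(K)$ for the dual knot. Theorem \ref{thm:bound} is the combination of two statements.

\begin{lem}\label{lem:torsion}
Let $K\subset S^3$ be a knot, and let $n\neq0$ and $k$ be integers with
\[
\dim KHI(S^3_n(K),\wK_n)\ge\dim\ish(S^3_n(K);\C)+2k.
\]
Then $t_2(S^3_n(K))\ge k$ and $t_2(S^3_{n\pm1/2}(K))\ge 2k-1$.
\end{lem}

\begin{prop}\label{prop:gap}
For every nontrivial knot $K\subset S^3$ and every integer $n\ne0$,
\[
\dim KHI(S^3_n(K),\wK_n)\ge\dim\ish(S^3_n(K);\C)+2d_n.
\]
\end{prop}

The half-integral part of Lemma \ref{lem:torsion} is the argument of \cite[Lemma 3.4]{LY24}, which rests on Bhat's exact triangle. We add the remark that the ordinary surgery triangle carries the bound back to the slope $n$.

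For Proposition \ref{prop:gap}, we consider composites of two bypass maps
\[
KHI(S^3_n(K),\wK_n)\longrightarrow KHI(S^3,K)\longrightarrow KHI(S^3_n(K),\wK_n).
\]
Twice the rank of such a composite is a lower bound for the difference of the two dimensions. With suitable signs, the image of the first map contains an extremal Alexander summand of $KHI(S^3,K)$, of dimension $D$. The key point is that the kernel of the second map on this summand lies in the image of a single line, a middle summand of the sutured homology for a large slope. Hence the rank is at least $D-1$. When $|n|\le 2g-1$, exactness at that line prevents the loss of one dimension from occurring at both extremes.

Several of these ingredients are due to Li and Ye. The composites are their first differentials, and the lower bound just mentioned also follows from \cite[Theorem 3.20]{LY21}. We prove it directly, by recording the defect in their proof of the inequality $\dim\ish\le\dim KHI$ in \cite{LY20}. The one-dimensionality of the middle summands is also in \cite{LY20}, and we reprove it. The idea of testing first differentials on an extremal summand comes from \cite[\S3.1]{LY24}. The closest earlier rank estimates are \cite[Corollary 5.6]{LY24}, proved in Heegaard Floer theory with immersed curves, and those of \cite[\S2]{LY25a}. Our contribution is the direct argument for these estimates in \S\ref{sec:top}, the shortcut in Lemma \ref{lem:torsion}, and the count in \S\ref{sec:L}.

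\section{Preliminaries}
This section lists the Floer-theoretic results that we quote for Theorem \ref{thm:bound}. All of them predate \cite{LY24}.

\subsection{Basic setups}
For a knot $J$ in a closed connected oriented $3$-manifold $Y$, let $\ish(Y,J)$ and $I^\natural(Y,J)$ be the unreduced and reduced singular instanton homologies of \cite{KM11}. No extra bundle data is used. The sutured groups $SHI$ and $KHI$ of \cite{KM10a} have complex coefficients. Over any field, $\dim\ish(S^3)=1$.

Reversing orientations changes none of the dimensions considered here. The mirror $\overline K$ of $K\subset S^3$ has the same $g$ and $D$ as $K$, and $S^3_{-r}(\overline K)=-S^3_r(K)$, compatibly with dual knots. So we may change the sign of a slope by passing to the mirror.

\begin{lem}[{\cite[Lemma 7.7]{KM19}, \cite[Corollary 8.7]{DS24}, \cite[Proposition 1.4]{KM11}}]\label{lem:double}
For any knot $J\subset Y$, we have $\dim\ish(Y,J;\F)=2\dim I^\natural(Y,J;\F)$ and $\dim I^\natural(Y,J;\C)=\dim KHI(Y,J)$. In particular,
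\[
\dim\ish(Y,J;\F)\ge2\dim KHI(Y,J).
\]
\end{lem}

\subsection{The exact triangles}
\begin{lem}[Floer; see {\cite{Sca15} and \cite[\S2.2]{BS21}}]\label{lem:floer}
Let $K\subset S^3$ be a knot and let $r_0,r_1,r_2\in\mathbb Q\cup\{\infty\}$ be slopes with pairwise distance one. Over any field, the groups $\ish(S^3_{r_i}(K))$, in a suitable cyclic order, form an exact triangle.
\end{lem}

In general, one vertex of this triangle carries extra bundle data. That vertex can be chosen freely, and the data has no effect if we choose a slope with odd numerator.

\begin{lem}[Bhat {\cite[Theorem 1.1]{Bha23}}]\label{lem:bhat}
For any framed knot $J\subset Y$, there is an exact triangle
\[
\ish(Y_0(J);\F)\longrightarrow\ish(Y_2(J);\F)\longrightarrow\ish(Y,J;\F)\longrightarrow\ish(Y_0(J);\F).
\]
\end{lem}

\subsection{The sutured theory}\label{sec:sutured}
Let $J\subset Y$ be a rationally null-homologous knot with irreducible exterior $M$, meridian $\mu$, and a chosen longitude $\lambda$. Let $\Gamma_\mu$ and $\Gamma_m$, for $m\in\Z$, be the sutures made of two oppositely oriented curves parallel to $\mu$ and to $\lambda-m\mu$, respectively. Following \cite{LY22}, write
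\[
\G_\mu=SHI(-M,-\Gamma_\mu),\qquad \G_m=SHI(-M,-\Gamma_m).
\]
Thus $\dim\G_\mu=\dim KHI(Y,J)$, and $\dim \G_m$ is the dimension of $KHI$ for the dual knot in $Y_{-m}(J)$. Maps between these spaces are defined up to nonzero scalars, and $\doteq$ denotes equality up to such a scalar.

For an ordered pair of slopes at distance one, there are two \emph{bypass maps} between the corresponding spaces. They are the gluing maps of the two basic slices. As an unordered pair, they depend only on $M$ and the two slopes; only their labels $\pm$ depend on which filling of $M$ is regarded as $Y$ (see \cite[proof of Lemma 2.11 and Remark 2.15]{LY22}). We need
\[
\alpha_m^\pm:\G_\mu\to\G_m,\qquad \beta_m^\pm:\G_m\to\G_\mu,\qquad \psi_m^\pm:\G_m\to\G_{m+1},
\]
which are called $\psi^\mu_{\pm,m}$, $\psi^m_{\pm,\mu}$ and $\psi^m_{\pm,m+1}$ in \cite{LY22}. They fit into Baldwin and Sivek's bypass triangle \cite[\S4]{BS22} as follows.

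\begin{lem}[{\cite[Lemmas 2.6 and 2.12]{LY22}}]\label{lem:bypass}
For each $m\in\Z$ and each sign, the triangle
\begin{equation}\label{eq:bypass}
\G_m\xrightarrow{\ \psi^\pm_m\ }\G_{m+1}\xrightarrow{\ \beta^\pm_{m+1}\ }\G_\mu\xrightarrow{\ \alpha^\pm_m\ }\G_m
\end{equation}
is exact, and
\begin{equation}\label{eq:commute}
\psi^\mp_m\alpha^\pm_m\doteq\alpha^\pm_{m+1},\qquad \beta^\pm_{m+1}\psi^\mp_m\doteq\beta^\pm_m.
\end{equation}
\end{lem}

There is also a surgery triangle relating $\G_m$, $\G_{m+1}$ and $\ish(-Y;\C)$, in which the map to $\G_m$ vanishes for large $m$. We use only the resulting equality of dimensions.

\begin{lem}[{\cite[Lemmas 3.21, 3.22 and 4.9]{LY20}; see also \cite[\S2.2]{LY22}}]\label{lem:growth}
For all sufficiently large $m$,
\[
\dim\G_{m+1}-\dim\G_m=\dim\ish(Y;\C).
\]
\end{lem}

Finally, let $J$ be a nontrivial knot $K\subset S^3$ of genus $g$, with the Seifert longitude. A minimal genus Seifert surface splits $\G_\mu$ into Alexander summands $H_i=(\G_\mu,i)$ with $i\in\Z$, and splits $\G_m$ into summands $(\G_m,i)$ with $i\in\Z+\frac{m-1}2$. By the symmetry of $KHI$ \cite[\S7]{KM10a}, we have $\dim H_{g}=\dim H_{-g}=D$.

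\begin{lem}[{\cite[Lemmas 2.5 and 2.6]{LY22}}]\label{lem:grading}
We have $H_i=0$ for $|i|>g$, and $(\G_m,i)=0$ for $|i|>g+\frac{|m|-1}2$. The triangle \eqref{eq:bypass} is the direct sum of the exact triangles
\[
(\G_m,i\pm\tfrac12)\longrightarrow(\G_{m+1},i)\longrightarrow H_{i\mp m/2}\longrightarrow(\G_m,i\pm\tfrac12).
\]
\end{lem}

\section{\texorpdfstring{$2$}{2}-torsion in framed instanton homology}\label{sec:main}

\subsection{From dual knots to \texorpdfstring{$2$}{2}-torsion}
Write $f(r)$ and $c(r)$ for the dimensions of $\ish(S^3_r(K))$ over $\F$ and over $\C$.

\begin{proof}[Proof of Lemma \ref{lem:torsion}]
Fix $\epsilon=\pm1$ and put $s=n+\epsilon/2$. Lemma \ref{lem:floer}, applied to the triples $\{n,s,n+\epsilon\}$ and $\{\infty,n,n+\epsilon\}$, gives
\begin{equation}\label{eq:half}
f(s)\le f(n)+f(n+\epsilon)\le 2f(n)+1,\qquad\text{and likewise}\qquad c(s)\le2c(n)+1.
\end{equation}
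The curves $\mu$ and $\mu+2\epsilon(n\mu+\lambda)$ are longitudes of $\wK_n$ that differ by two of its meridians. The corresponding fillings are $S^3$ and $S^3_s(K)$. So the hypothesis and Lemmas \ref{lem:double} and \ref{lem:bhat} give
\[
2c(n)+4k\le 2\dim KHI(S^3_n(K),\wK_n)\le\dim\ish(S^3_n(K),\wK_n;\F)\le f(s)+1.
\]
Together with \eqref{eq:half}, this yields $f(n)-c(n)\ge2k-1$ and $f(s)-c(s)\ge4k-2$. The lemma follows because $f(n)-c(n)$ is even.
\end{proof}

\subsection{Composites of two bypass maps}
\begin{lem}\label{lem:rank}
Let $J\subset Y$ be a framed knot as in \S\ref{sec:sutured}. For any signs $\delta$ and $\epsilon$,
\[
2\rk(\beta_0^\delta\alpha_0^\epsilon)\le\dim KHI(Y,J)-\dim\ish(Y;\C).
\]
\end{lem}

\begin{proof}
Take $m>0$ large. Exactness of \eqref{eq:bypass} gives
\[
\dim\G_{m+1}=(\dim\G_m-\rk\alpha^\epsilon_m)+(\dim\G_\mu-\rk\alpha^\epsilon_m).
\]
By Lemma \ref{lem:growth}, the right side of the desired inequality therefore equals $2\rk\alpha^\epsilon_m$. By \eqref{eq:commute},
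\[
\beta_0^\delta\alpha_0^\epsilon\doteq\beta_m^\delta\circ\big(\psi^{-\delta}_{m-1}\cdots\psi^{-\delta}_0\alpha_0^\epsilon\big).
\]
If $\delta=\epsilon$, the map in parentheses is a multiple of $\alpha_m^\epsilon$, again by \eqref{eq:commute}. If $\delta=-\epsilon$, it is zero by exactness. In both cases, $\rk(\beta_0^\delta\alpha_0^\epsilon)\le\rk\alpha_m^\epsilon$.
\end{proof}

From now on, the notation of \S\ref{sec:sutured} refers to a nontrivial knot $K\subset S^3$ with its Seifert longitude. For $n\ge1$, define
\[
\rho_n=\max\big\{\rk(\alpha_n^+\beta_n^-),\ \rk(\alpha_n^-\beta_n^+)\big\}.
\]
We apply Lemma \ref{lem:rank} to the dual knot $\wK_{-n}$, with meridian $\lambda-n\mu$ and longitude $-\mu$. It has the same exterior as $K$. Its meridional space is $\G_n$, and its space of index $0$ is $\G_\mu$. Hence its two maps $\alpha_0^\pm$ are the maps $\beta_n^\pm$ of $K$ in some order, and its two maps $\beta_0^\pm$ are the maps $\alpha_n^\pm$ of $K$ in some order. Since the lemma allows all signs, we obtain
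\begin{equation}\label{eq:rho}
\dim KHI(S^3_{-n}(K),\wK_{-n})\ge\dim\ish(S^3_{-n}(K);\C)+2\rho_n.
\end{equation}

\subsection{The extremal summands}\label{sec:top}
For $a,b\in\Z$, put
\[
V_{a,b}=\big(\G_{a+b+1},\tfrac{a-b}2\big),\qquad\text{so that}\qquad\G_m=\bigoplus_{a+b=m-1}V_{a,b}.
\]
With the subscripts of the maps omitted, the triangles of Lemma \ref{lem:grading} become
\begin{gather}
V_{a,b-1}\xrightarrow{\ \psi^+\ }V_{a,b}\xrightarrow{\ \beta^+\ }H_{-b}\xrightarrow{\ \alpha^+\ }V_{a,b-1},\label{eq:plus}\\
V_{a-1,b}\xrightarrow{\ \psi^-\ }V_{a,b}\xrightarrow{\ \beta^-\ }H_{a}\xrightarrow{\ \alpha^-\ }V_{a-1,b}.\label{eq:minus}
\end{gather}

\begin{lem}\label{lem:line}
We have $\dim V_{a,b}=1$ for $a,b\ge g$, and $\dim\G_{m+1}-\dim\G_m=1$ for $m\ge2g$.
\end{lem}

\begin{proof}
Since $H_i=0$ for $|i|>g$, the map $\psi^+:V_{a,b}\to V_{a,b+1}$ is an isomorphism for $b\ge g$, and $\psi^-:V_{a,b}\to V_{a+1,b}$ is an isomorphism for $a\ge g$. In particular, $V_{a,b}\cong V_{g,g}$ for $a,b\ge g$.

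Let $m\ge2g$. Apply $\psi^-$ to the summands $V_{a,b}$ of $\G_m$ with $a\ge g$. Apply $\psi^+$ to the others, all of which have $b\ge g$. This matches the summands of $\G_m$ isomorphically with all summands of $\G_{m+1}$ except $V_{g,m-g}$. Thus $\dim\G_{m+1}-\dim\G_m=\dim V_{g,g}$. For large $m$, Lemma \ref{lem:growth} shows that this number is $\dim\ish(S^3;\C)=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
By mirroring and \eqref{eq:rho}, it suffices to show that $\rho_n\ge d_n$ for $n\ge1$.

The spaces $V_{-g-1,n+g-1}$ and $V_{n+g-1,-g-1}$ are the summands of $\G_{n-1}$ in gradings $\mp(g+\frac n2)$, so they vanish by Lemma \ref{lem:grading}. The triangles \eqref{eq:minus} and \eqref{eq:plus} then show that
\[
H_{-g}\subset\im\beta_n^-\qquad\text{and}\qquad H_g\subset\im\beta^+_n.
\]
The same triangles identify the kernels of $\alpha_n^+|_{H_{-g}}$ and $\alpha_n^-|_{H_g}$ with
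\[
Z^+=\beta^+(V_{n-g,g})\qquad\text{and}\qquad Z^-=\beta^-(V_{g,n-g}),
\]
respectively. Therefore
\[
\rho_n\ge D-\min\{\dim Z^+,\dim Z^-\}.
\]

If $n\ge2g$, then $\dim V_{n-g,g}=1$ by Lemma \ref{lem:line}, and so $\rho_n\ge D-1$.

If $n\le2g-1$, then $n-g\le g-1$, and repeated use of $\beta^\pm\doteq\beta^\pm\psi^\mp$ gives
\[
Z^+\subset\beta^+\big(\psi^-(V_{g-1,g})\big)\qquad\text{and}\qquad Z^-\subset\beta^-(V_{g,g}).
\]
The sequence $V_{g-1,g}\xrightarrow{\psi^-}V_{g,g}\xrightarrow{\beta^-}H_g$ is exact at $V_{g,g}$, which is one-dimensional. So one of these two maps is zero. Hence $Z^+=0$ or $Z^-=0$, and $\rho_n\ge D$.
\end{proof}

\subsection{Proofs of the main theorems}
Lemma \ref{lem:torsion} with $k=d_n$ and Proposition \ref{prop:gap} prove Theorem \ref{thm:bound}.

\begin{proof}[Proof of Theorem \ref{thm:small}]
Since $g\ge1$, we have $d_1=D\ge1$. Theorem \ref{thm:bound} with $n=1$ gives $t_2(S^3_1(K))\ge1$ and $t_2(S^3_{1/2}(K))\ge1$. For the last slope we use the observation credited to Sivek in \cite{LY24}. Let $C$ be the cable of $K$ in the class $\mu+2\lambda$. Then $C$ is nontrivial and $S^3_{1/4}(K)\cong S^3_1(C)$ \cite[Corollary 7.3]{Gor83}, so the case of slope $1$ applies.
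\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibered}]
The unknot is fibered. If $K$ is nontrivial, Theorem \ref{thm:bound} gives $0=t_2(S^3_n(K))\ge D-1$. Hence $D=1$, and $K$ is fibered.
\end{proof}

\section{Surgeries without \texorpdfstring{$2$}{2}-torsion are L-spaces}\label{sec:L}
Here we quote three more standard facts.
\begin{enumerate}
\item If $g\geq1$ and $n\ge2g-1$, then $c(n+1)=c(n)+1$. Indeed, the adjunction inequality \cite[Theorem 1.16]{BS23} makes the map $\ish(S^3;\C)\to\ish(S^3_n(K);\C)$ in the surgery triangle vanish.
\item For a rational homology sphere $Y$, we have $\dim\ish(Y;\C)\ge|H_1(Y;\Z)|$ \cite[Corollary 1.4]{Sca15}.
\item If $L$ is a lens space with $|H_1(L;\Z)|=q$, then $\ish(Y\#L;\Z)\cong\ish(Y;\Z)^{\oplus q}$, by \cite[Corollary 1.2]{Sca15} and the K\"unneth formula \cite[\S7.7]{Sca15}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:L}]
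After mirroring, we may assume $p,q>0$.

\textbf{Case 1.} Suppose $r=n$ is an integer. Theorem \ref{thm:bound} forces $n\ge2g$. Put $N=n+1$. By (1) and the inequality $f(N)\le f(n)+1$, we have $t_2(S^3_N(K))=0$. We now use the notation of \S\ref{sec:main} for the mirror $\overline K$, whose $(-N)$-surgery is $-S^3_N(K)$. Lemma \ref{lem:torsion} and \eqref{eq:rho} give $\rho_N=0$, that is,
\[
\im\beta_N^\mp\subset\ker\alpha_N^\pm=\im\beta^\pm_{N+1}.
\]
We also have $\im\beta_N^\pm\subset\im\beta^\pm_{N+1}$ by \eqref{eq:commute}. For $m\ge2g$, exactness and Lemma \ref{lem:line} give
\[
2\rk\beta^\pm_{m+1}-\dim\G_\mu=\dim\G_{m+1}-\dim\G_m=1.
\]
So the four maps $\beta^\pm_N$, $\beta^\pm_{N+1}$ have the same rank, and hence the same image $B$, a graded subspace of $\G_\mu$.

Put $e_i=2\dim(B\cap H_i)-\dim H_i$, so that $\sum_ie_i=1$. Put $v_a=\dim V_{a,N-1-a}$, so that $\sum_av_a=\dim\G_N$. The triangles \eqref{eq:plus} and \eqref{eq:minus} with $b=N-a$ give
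\[
v_a+e_{a-N}=\dim V_{a,N-a}=v_{a-1}+e_a.
\]
Since both sequences have finite support, it follows that $v_a=e_{a-N+1}+\dots+e_a$. Summing over $a$, we find $\dim\G_N=N$. Now \eqref{eq:rho} and (2) give $c(N)=N$, and (1) gives $c(n)=n$.

\textbf{Case 2.} Suppose $q\ge2$. We use the cabling reduction of \cite{LY25a}. The cable $C$ of $K$ in the class $p\mu+q\lambda$ satisfies $S^3_{pq}(C)\cong S^3_{p/q}(K)\#L$ for a lens space $L$ with $|H_1(L;\Z)|=q$ \cite[Corollary 7.3]{Gor83}. By (3), we have $t_2(S^3_{pq}(C))=0$. Case 1 for $C$, together with the genus formula for cables, gives
\[
q\cdot c(p/q)=pq\qquad\text{and}\qquad pq>2g(C)-1=q(2g-1)+p(q-1).
\]
Thus $c(p/q)=p$ and $p/q>2g-1$.
\end{proof}

\end{document}
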